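\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathbf}
\newcommand{\ml}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ow}{{\overline w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the $C^{1,\frac12}$-regularity of $\ml H$-surfaces\\ with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of F.\,M\"uller's regularity theorem for continuous stationary $\ml H$-surfaces whose free boundary lies on a support manifold with boundary. The only analytic tools are Pompeiu's formula and the Sobolev--Poincar\'e inequality. The proof reaches the optimal class $C^{1,\frac12}$ directly. It does so for support manifolds of class $C^2$, so the additional H\"older assumptions made previously for this conclusion can be dropped.

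\vspace{2ex}
\noindent Mathematics Subject Classification 2020: 53A10, 49N60, 49Q05
\end{abstract}

\vspace{2ex}
Let $S\subset\mb R^3$ be an embedded two-manifold with (possibly empty) boundary $\partial S$. We write $w=u+iv$ for points of the plane and $B_r(a)$ for open discs, and we put
$$B_r:=B_r(0),\quad B:=B_1,\quad B_r^+:=B_r\cap\{v>0\},\quad B^+:=B_1^+,\quad I:=(-1,1).$$
Given $\ml H\in C^0(\mb R^3)$, an \emph{$\ml H$-surface with a free boundary on $S$} is a mapping
\begin{equation}\label{system}
\begin{array}{l}
\mf x\in C^2(B^+,\mb R^3)\cap C^0(\overline{B^+},\mb R^3)\cap H_2^1(B^+,\mb R^3)\quad\mbox{with}\\[1ex]
\Delta\mf x=2\ml H(\mf x)\,\mf x_u\wedge\mf x_v,\quad|\mf x_u|=|\mf x_v|,\quad\langle\mf x_u,\mf x_v\rangle=0\quad\mbox{in}\ B^+,\\[1ex]
\mf x(I)\subset S\cup\partial S.
\end{array}
\end{equation}
Branch points are not excluded. The product $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex vectors, while $|\cdot|$ is the Hermitian norm. In terms of $\partial_w=\frac12(\partial_u-i\partial_v)$ and $\partial_\ow=\frac12(\partial_u+i\partial_v)$, conformality reads $\langle\mf x_w,\mf x_w\rangle=0$. Integrals over plane sets are taken with respect to area. The energy associated with a field $\mf Q\in C^1(\mb R^3,\mb R^3)$ is
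$$E_{\mf Q}(\mf x):=\int_{B^+}\Big\{\frac12|\nabla\mf x|^2+\langle\mf Q(\mf x),\mf x_u\wedge\mf x_v\rangle\Big\}.$$

\begin{definition}
An \emph{outer variation} of $\mf x$ is a family $\mf x^{(\varepsilon)}=\mf x+\varepsilon\bs\phi(\cdot,\varepsilon)$ in $H^1_2(B^+,\mb R^3)$, $0\le\varepsilon\ll1$, with the following properties. We have $\mf x^{(\varepsilon)}=\mf x$ on $\partial B^+\setminus I$ and $\mf x^{(\varepsilon)}\in S\cup\partial S$ a.e.~on $I$. The Dirichlet integrals of $\bs\phi(\cdot,\varepsilon)$ are bounded, and $\bs\phi(\cdot,\varepsilon)$ converges a.e.~to a \emph{direction} $\bs\phi(\cdot,0)\in H^1_2(B^+,\mb R^3)$ as $\varepsilon\to0+$.\footnote{This is Definition 1 of \cite{M20}, with the boundary conditions read as conditions on $\mf x^{(\varepsilon)}$ and with $\partial S$ counted as part of the support. As there, only variations parallel to $\partial S$ will be needed.}
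\end{definition}

\begin{definition}
A solution $\mf x$ of (\ref{system}) with $\ml H=\frac12\operatorname{div}\mf Q$ is a \emph{stationary free $\ml H$-surface} if every outer variation satisfies
$$\lim_{\varepsilon\to0+}\frac1\varepsilon\big[E_{\mf Q}(\mf x^{(\varepsilon)})-E_{\mf Q}(\mf x)\big]\ge0.$$
\end{definition}

We shall prove the following.

\begin{theorem}\label{t1}
Let $S$ be of class $C^2$, and let $\mf Q\in C^1(\mb R^3,\mb R^3)$ satisfy
\begin{equation}\label{small}
|\langle\mf Q,\mf n\rangle|<1\quad\mbox{on}\ S\cup\partial S,
\end{equation}
where $\mf n$ is a unit normal of $S$. Then every stationary free $\ml H$-surface belongs to $C^{1,\frac12}(B^+\cup I,\mb R^3)$.
\end{theorem}

\begin{remark}
Theorem~\ref{t1} contains both parts of the main result of F.\,M\"uller \cite[Theorem~1]{M20}. Under our hypotheses he obtains $C^{1,\alpha}$ for all $\alpha<\frac12$, and he reaches $\alpha=\frac12$ when $S\in C^{2,\beta}$ and $\mf Q\in C^{1,\beta}$ for some $\beta>0$. For minimal surfaces these statements were established by R.\,Ye \cite{Ye}, after work of S.\,Hildebrandt and J.C.C.\,Nitsche \cite{HN1}, \cite{HN2} for smoother $S$. An example in \cite{HN2} shows that the exponent $\frac12$ cannot be raised. The case $\partial S=\emptyset$ is treated in \cite{HJ}, \cite{M08}. As in \cite{M20}, continuity of $\mf x$ is a hypothesis.
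\end{remark}

\begin{remark}
We follow \cite{M20} in reflecting two combinations $z^1,z^2$ of the components of $\mf x_w$, and in recovering a third one, $z^3$, from conformality. Written in graph coordinates, these functions and the test mapping $\bs\psi$ below appear there, together with counterparts of Propositions \ref{p1}, \ref{p2} and Lemma~\ref{l1}. The proof is shortened in three places.
\begin{itemize}
\item[(a)] In an orthonormal frame, conformality becomes the identity (\ref{square}), and no matrix computation is needed.
\item[(b)] One decay inequality (Lemma~\ref{l2}) replaces Morrey's growth theorem, the weighted estimates, and the induction which \cite{M20} takes from \cite{M08}.
\item[(c)] The main point is Lemma~\ref{l3}. We reflect the \emph{square} $F=(z^3)^2$ and use that $|F_\ow|\le c|F|^{1/2}$. The right-hand side is small exactly where taking a root is delicate. This gives the exponent $\frac12$ in one step, without the theorems of Kellogg--Warschawski, Privalov and Vekua, and without H\"older assumptions on the data.
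\end{itemize}
Points of $S$ and of $\partial S$ are handled together, so the regularity theorem of \cite{M08} is not needed either.
\end{remark}

\begin{remark}
Lemma~\ref{l2} is an iteration argument of a standard type, cf.~\cite{Gi}. The extraction of the root in Lemma~\ref{l3} is related to lemmata of Heinz, Hildebrandt and Nitsche, see \cite[Section~2.7]{DHT}. Squaring the complex gradient is a familiar device for planar problems of Signorini type, see e.g.~\cite[Section~5]{FH}. For scalar thin obstacle problems, optimal regularity with a merely bounded right-hand side is known by other methods, see \cite{DGPT}, \cite{KRS}. None of these results is used here.
\end{remark}

We rely on two textbook facts. The first is \emph{Pompeiu's formula}: if $f\in L_1(\mb C)$ has compact support and its distributional derivative $f_\ow$ lies in $L_1(\mb C)$, then
\begin{equation}\label{pompeiu}
f(w)=\frac1\pi\int_{\mb C}\frac{f_\ow(\zeta)}{w-\zeta}\quad\mbox{for a.a.}\ w.
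\end{equation}
The right-hand side is continuous if $f_\ow$ is bounded. The second is the \emph{Sobolev--Poincar\'e inequality}: if $f\in H^1_2(D)$ has mean value $m$ on a disc $D$, then $\|f-m\|_{L_2(D)}\le c\|\nabla f\|_{L_1(D)}$ with an absolute constant. Throughout, the value of $c$ may change from line to line.

We begin by localizing at a point $w_0\in I$. After a rigid motion, $\mf x(w_0)=\mf0$, and near $\mf 0$ the set $S\cup\partial S$ is a graph $p^3=h(p^1,p^2)$. It lies over a full neighbourhood of the origin if $\mf0\notin\partial S$, and over $\{p^2\ge\gamma(p^1)\}$ otherwise. Here $h$ and $\gamma$ are $C^2$-functions vanishing at the origin together with their first derivatives, and we put $\gamma:=0$ in the first case. The local $C^2$-diffeomorphism
$$\Psi(\mf y):=\big(y^1,\ y^2+\gamma(y^1),\ y^3+h(y^1,y^2+\gamma(y^1))\big),\qquad D\Psi(\mf0)=\mathrm{Id},$$
maps $\{y^3=0\}$, respectively $\{y^3=0,\,y^2\ge0\}$, onto $S\cup\partial S$ near $\mf 0$.

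Replace $\mf x(w)$ by $\mf x(w_0+\delta w)$ with small $\delta>0$. This preserves (\ref{system}), as well as stationarity under variations supported in $B^+\cup I$. Since $\mf x$ is continuous, decreasing $\delta$ confines $\mf x(\overline{B^+})$ to any given neighbourhood of $\mf0$. In particular $\mf y:=\Psi^{-1}\circ\mf x$ is defined, and $y^3=0$ on $I$. Set
$$\mf t:=\frac{\Psi_{y^1}}{|\Psi_{y^1}|},\qquad\mf n:=\frac{\Psi_{y^1}\wedge\Psi_{y^2}}{|\Psi_{y^1}\wedge\Psi_{y^2}|},\qquad\mf b:=\mf n\wedge\mf t,\qquad q:=\langle\mf Q,\mf n\rangle.$$
These are $C^1$-functions of the point in space, and we always evaluate them, like $\mf Q$, at $\mf x(w)$. The frame $(\mf t,\mf b,\mf n)$ is orthonormal and equals the standard basis at $\mf 0$. By (\ref{small}) we may assume $|q|\le q_0<1$.

Now write $\mf x_w=X^1\mf t+X^2\mf b+X^3\mf n$ and define
$$z^1:=iX^3,\qquad z^2:=X^1+iqX^2,\qquad z^3:=X^2-iqX^1,\qquad\mf z:=(z^1,z^2).$$
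Then
\begin{equation}\label{inverse}
\mf x_w=\frac{z^2-iqz^3}{1-q^2}\,\mf t+\frac{z^3+iqz^2}{1-q^2}\,\mf b-iz^1\mf n,
\end{equation}
and the conformality relation $(X^1)^2+(X^2)^2+(X^3)^2=0$ becomes
\begin{equation}\label{square}
(z^3)^2=(1-q^2)(z^1)^2-(z^2)^2.
\end{equation}

Our first aim is to show that $\mf z$ is real on $I$ in a weak sense. Let $\ml T$ consist of the real functions in $C^1(B^+)\cap C^0(B^+\cup I)\cap H^1_2(B^+)$ with compact support in $B^+\cup I$. This class is stable under multiplication by real $C^1$-functions of $\mf x$. Put $\Sigma_\varrho:=B^+\cap\{\varrho<v<2\varrho\}$. Let $\chi_\varrho(v)$ be the continuous function which equals $1$ for $|v|\le\varrho$, vanishes for $|v|\ge2\varrho$, and is linear in between.

\begin{prop}\label{p1}
The functions $f=z^1$ and $f=z^2$ satisfy
\begin{equation}\label{bc}
\lim_{\varrho\to0+}\frac1\varrho\int_{\Sigma_\varrho}\lambda\Im f=0\quad\mbox{for all}\ \lambda\in\ml T.
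\end{equation}
\end{prop}

\begin{proof}
We have $2\Im z^1=\langle\mf n,\mf x_u\rangle=\langle\mf n,\Psi_{y^3}\rangle\,y^3_u$, and the factor $\langle\mf n,\Psi_{y^3}\rangle$ can be absorbed into $\lambda$. As $y^3$ vanishes on $I$, integration along vertical segments gives $\|y^3\|_{L_2(\Sigma_\varrho)}\le c\varrho$. The claim for $z^1$ follows from
$$\bigg|\frac1\varrho\int_{\Sigma_\varrho}\lambda\,y^3_u\bigg|=\bigg|\frac1\varrho\int_{\Sigma_\varrho}\lambda_u\,y^3\bigg|\le c\|\lambda_u\|_{L_2(\Sigma_\varrho)}\to0.$$

For $z^2$ we use the two families
$$\mf x^{(\varepsilon)}:=\Psi\big(y^1\pm\varepsilon\chi_\varrho\lambda\,|\Psi_{y^1}(\mf y)|^{-1},\,y^2,\,y^3\big),$$
which respect the boundary condition. Since $\Psi\in C^2$, the quotients $(\mf x^{(\varepsilon)}-\mf x)/\varepsilon$ converge uniformly and in $H^1_2$ to $\pm\bs\phi$, where $\bs\phi:=\chi_\varrho\lambda\mf t$. Thus both families are outer variations, and stationarity gives
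$$\int_{B^+}\Big\{\langle\mf x_u,\bs\phi_u\rangle+\langle\mf x_v,\bs\phi_v\rangle+\langle\mf Q,\bs\phi_u\wedge\mf x_v+\mf x_u\wedge\bs\phi_v\rangle+\langle D\mf Q\,\bs\phi,\mf x_u\wedge\mf x_v\rangle\Big\}=0.$$
The terms in which $\chi_\varrho$ is not differentiated add up to $\chi_\varrho$ times a fixed integrable function, so their integral tends to $0$ with $\varrho$. The remaining terms therefore satisfy
$$\frac1\varrho\int_{\Sigma_\varrho}\lambda\,\langle\mf t,\mf x_v+\mf Q\wedge\mf x_u\rangle\to0.$$
From $\mf t\wedge\mf Q=\langle\mf Q,\mf b\rangle\mf n-q\mf b$ we get
$$\langle\mf t,\mf x_v+\mf Q\wedge\mf x_u\rangle=\langle\mf t,\mf x_v\rangle-q\langle\mf b,\mf x_u\rangle+\langle\mf Q,\mf b\rangle\langle\mf n,\mf x_u\rangle=-2\Im z^2+2\langle\mf Q,\mf b\rangle\Im z^1.$$
The last term is covered by the first part of the proof.
\end{proof}

Next we compare $\mf z$ with the derivatives of $\bs\psi:=(-iy^3,y^1)$, a mapping which is real on $I$.

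\begin{prop}\label{p2}
For small $\delta$ there is a constant $K$ such that, on $B^+$,
\begin{equation}\label{structure}
|\mf z|^2\le K\Re\langle\mf z,\bs\psi_\ow\rangle,\qquad|\nabla\bs\psi|\le K|\mf z|,\qquad|\mf z_\ow|\le K|\mf z|^2.
\end{equation}
Moreover, $|\nabla\mf x|\le K|\mf z|$ and $|z^3_\ow|\le K|\mf z|^2$.
\end{prop}

\begin{proof}
Let $\mf X:=(X^1,X^2,X^3)$. The normalizations at $\mf0$ give $|\mf y_w-\mf X|\le\sigma|\mf X|$, where $\sigma\to0$ as $\delta\to0$. By conformality, $|X^2|^2\le|X^1|^2+|X^3|^2$. Hence
\begin{align*}
\Re\langle\mf z,\bs\psi_\ow\rangle&=\Re\big(X^3\,\overline{y^3_w}+(X^1+iqX^2)\,\overline{y^1_w}\big)\\
&\ge|X^1|^2+|X^3|^2-q_0|X^1||X^2|-c\sigma|\mf X|^2\ \ge\ \Big(\frac{1-q_0}2-c\sigma\Big)|\mf X|^2.
\end{align*}
For small $\delta$ this says $|\nabla\mf x|^2\le c\Re\langle\mf z,\bs\psi_\ow\rangle$. Since $|\mf z|+|\nabla\bs\psi|\le c|\nabla\mf x|$, we obtain $|\nabla\mf x|\le c|\mf z|$ and the first two inequalities in (\ref{structure}). Finally, each $z^j$ is linear in $\mf x_w$ with coefficients that are $C^1$-functions of $\mf x$, and $4|\mf x_{w\ow}|=|\Delta\mf x|\le c|\nabla\mf x|^2$. Therefore $|z^j_\ow|\le c|\nabla\mf x|^2\le c|\mf z|^2$ for $j=1,2,3$.
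\end{proof}

The remaining work consists of three lemmata about functions in the plane. For $f$ defined on $B^+$, let $\hat f$ be its extension to the lower half-disc by $\hat f(\ow):=\overline{f(w)}$. Away from $I$, this operation commutes with $\partial_\ow$.

\begin{lemma}\label{l1}
Let $f\in C^1(B^+,\mb C)$ satisfy (\ref{bc}), and let $f$ and $g:=f_\ow$ be integrable. Then $\hat f_\ow=\hat g$ in the sense of distributions on $B$.
\end{lemma}

\begin{proof}
Take a real $\varphi\in C_c^\infty(B)$. As $(1-\chi_\varrho)\varphi$ vanishes near $I$, we may integrate by parts:
\begin{align*}
\int_B(1-\chi_\varrho)(\hat f\varphi_\ow+\hat g\varphi)&=\int_B\hat f\varphi\,(\chi_\varrho)_\ow=\frac i{2\varrho}\int_{\Sigma_\varrho}\big(\overline{f(w)}\varphi(\ow)-f(w)\varphi(w)\big)\\
&=\frac1\varrho\int_{\Sigma_\varrho}\varphi\Im f+O\Big(\int_{\Sigma_\varrho}|f|\Big).
\end{align*}
Now let $\varrho\to0$.
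\end{proof}

\begin{lemma}\label{l2}
Let $\mf z\in L_2(B,\mb C^2)$ have a distributional derivative $\mf z_\ow\in L_1(B,\mb C^2)$, and let $\bs\psi\in C^0(B,\mb C^2)\cap H^1_2(B,\mb C^2)$. If (\ref{structure}) holds a.e.~in $B$, then $\mf z$ has a continuous representative near $0$.
\end{lemma}

\begin{proof}
Passing to $\tau\mf z(\tau w)$ and $\bs\psi(\tau w)$ with small $\tau>0$ does not change $K$. So we may assume that $\bs\psi$ has oscillation at most $1/(2K^2)$ on $B$, and that $\int_B|\mf z|^2$ is as small as we wish. All constants below depend on $K$ only. Let $a\in B_{1/2}$ and $0<8r\le R\le\frac12$, and write $e(s):=\int_{B_s(a)}|\mf z|^2$.
\begin{enumerate}
\item
Let $\mf m$ be the mean value of $\bs\psi$ on $B_{2r}(a)$. Choose a cut-off function $\eta\in C_c^\infty(B_{2r}(a),[0,1])$ with $\eta=1$ on $B_r(a)$ and $|\nabla\eta|\le c/r$. By mollification, $\eta^2(\bs\psi-\mf m)$ is an admissible test function for $\mf z_\ow$. Hence (\ref{structure}) gives
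\begin{align*}
\frac1K\int_B\eta^2|\mf z|^2&\le-\Re\int_B\langle2\eta\eta_\ow\,\mf z+\eta^2\mf z_\ow,\,\bs\psi-\mf m\rangle\\
&\le\frac cr\int_B\eta|\mf z||\bs\psi-\mf m|+\frac1{2K}\int_B\eta^2|\mf z|^2.
\end{align*}
We absorb the last term and apply the inequalities of Cauchy--Schwarz and Sobolev--Poincar\'e. Since $|\nabla\bs\psi|\le K|\mf z|$, the result is
\begin{equation}\label{cacc}
e(r)\le\frac c{r^2}\int_{B_{2r}(a)}|\bs\psi-\mf m|^2\le c\bigg(\frac1r\int_{B_{2r}(a)}|\mf z|\bigg)^2.
\end{equation}
\item
Now let $\eta$ be such a cut-off function for $B_{R/2}(a)\subset B_R(a)$. Applying (\ref{pompeiu}) to $\eta\mf z$, we find
\begin{equation}\label{point}
|\mf z(w)|\le\frac cR\sqrt{e(R)}+c\int_{B_R(a)}\frac{|\mf z(\zeta)|^2}{|\zeta-w|}\quad\mbox{for a.a.}\ w\in B_{R/4}(a).
\end{equation}
Integrate this over $w\in B_{2r}(a)$, where $|\zeta-w|^{-1}$ has integral at most $cr$ for every $\zeta$. Inserting the result into (\ref{cacc}) yields
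$$e(r)\le c_1\Big(\frac{r^2}{R^2}+e(R)\Big)e(R).$$
\item
Fix $\theta\in(0,\frac18]$ with $2c_1\theta^2\le\theta^{3/2}$, and assume $\int_B|\mf z|^2\le\theta^2$. Then $e(\theta R)\le\theta^{3/2}e(R)$, and so $e(\theta^k/2)\le\theta^{3k/2}$ for all $k\ge0$. Summation over annuli gives
$$\int_{B_{1/2}(a)}\frac{|\mf z(\zeta)|^2}{|\zeta-a|}\le\sum_{k\ge0}2\theta^{-k-1}\theta^{3k/2}\le c\quad\mbox{for all}\ a\in B_{1/2}.$$
Hence (\ref{point}), used on the disc $B_{1/4}$, shows that $\mf z$ is bounded on $B_{1/16}$. Then $\mf z_\ow$ is bounded there as well, and continuity follows from (\ref{pompeiu}) after a cut-off.\qedhere
\end{enumerate}
\end{proof}

The last lemma produces the exponent $\frac12$. Its model case is $f(w)=\sqrt w$.

\begin{lemma}\label{l3}
Let $f\in C^1(B^+,\mb C)$ be bounded, with $f_\ow$ bounded. Suppose that $f^2$ extends continuously to $B^+\cup I$ with real values on $I$. Then
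$$|f(w)-f(a)|\le c|w-a|^{1/2}\quad\mbox{for all}\ a,w\in B^+_{1/2}.$$
\end{lemma}

\begin{proof}
Multiplying $f$ by a real cut-off function which equals $1$ on $B_{1/2}$, we may assume that $f$ vanishes near $\partial B$.
\begin{enumerate}
\item
The reflection $F$ of $f^2$ is continuous with compact support in $B$. Clearly $f^2$ satisfies (\ref{bc}), so Lemma~\ref{l1} and $(f^2)_\ow=2ff_\ow$ give $|F_\ow|\le c|F|^{1/2}$ in $B$. For $a,w\in B$ at distance $d>0$, formula (\ref{pompeiu}) now implies
\begin{equation}\label{diff}
|F(w)-F(a)|\le cd\int_B\frac{|F(\zeta)|^{1/2}}{|\zeta-a||\zeta-w|}.
\end{equation}
We note that
$$\int_B\frac1{|\zeta-a||\zeta-w|}\le\frac c{\sqrt d},\qquad\int_B\frac1{|\zeta-a|^{3/4}|\zeta-w|}\le c.$$
Indeed, if $s$ is the smaller of $|\zeta-a|$ and $|\zeta-w|$, the larger one is at least $\max\{s,d/2\}$. The integrands are thus bounded by $\sqrt{2/d}\,s^{-3/2}$ and $s^{-7/4}$, respectively.

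As $F$ is bounded, (\ref{diff}) first shows $F\in C^{1/2}$. Hence $|F(\zeta)|^{1/2}\le|F(a)|^{1/2}+c|\zeta-a|^{1/4}$. Inserting this into (\ref{diff}), we obtain a constant $c_2\ge1$ with
\begin{equation}\label{key}
|F(w)-F(a)|\le c_2\sqrt d\,\max\big\{|F(a)|^{1/2},\sqrt d\big\}.
\end{equation}
\item
Let $a,w\in B^+$ have distance $d>0$, and put $\rho:=c_2\sqrt d$. For every $\zeta$ on the segment $[a,w]$, estimate (\ref{key}) gives
$$|f(\zeta)-f(a)|\cdot|f(\zeta)+f(a)|\le\rho\max\big\{|f(a)|,\sqrt d\big\}.$$
One of the two factors is at least $|f(a)|$, and $\rho\ge\sqrt d$, so they cannot both exceed $\rho$. The connected set $f([a,w])$ therefore lies in the union of the closed discs of radius $\rho$ about $f(a)$ and $-f(a)$. If these are disjoint, it lies in the first one. If they meet, then $|f(a)|\le\rho$. In either case $|f(w)-f(a)|\le3\rho$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
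Localize at $w_0\in I$ as above. Since $\bs\psi$ is real on $I$, its reflection $\hat{\bs\psi}$ belongs to $C^0(B,\mb C^2)\cap H^1_2(B,\mb C^2)$. By Propositions \ref{p1}, \ref{p2} and Lemma~\ref{l1}, the pair $\hat{\mf z},\hat{\bs\psi}$ satisfies the assumptions of Lemma~\ref{l2}. So $\hat{\mf z}$ is continuous near $0$, and by its symmetry it is real on $I$ there.

After decreasing $\delta$ once more, $z^1$ and $z^2$ are continuous on $\overline{B^+}$ and real on $I$. By (\ref{square}) the same is true of $(z^3)^2$. By Proposition~\ref{p2}, the derivatives $\nabla\mf x$ and $z^1_\ow,z^2_\ow,z^3_\ow$ are bounded. Thus Lemma~\ref{l3} applies to each of $z^1,z^2,z^3$. The coefficients in (\ref{inverse}) are Lipschitz continuous because $\mf x$ is, and we conclude that $\mf x\in C^{1,\frac12}(\overline{B^+_{1/2}},\mb R^3)$. As $w_0\in I$ was arbitrary and $\mf x\in C^2(B^+,\mb R^3)$, the theorem follows.
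\end{proof}

\end{document}
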